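# Joint distribution of transmission eigenvalues in a metallic wire: closed form with error bounds for all three symmetry classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the joint distribution $P$ of the $N$ transmission eigenvalues of a disordered wire (length $L$, mean free path $l$), as given by the Dorokhov-Mello-Pereyra-Kumar equation with symmetry index $\beta\ge1$. We construct in closed form a Gibbs distribution $Q$, with the pair interaction of Beenakker and Rejaei and a new confining potential. We prove that the total variation distance between $P$ and $Q$ is at most of order $(L/l)^{3/2}/N$. For $\beta=2$ it is at most of order $L/Nl$, and so vanishes throughout the metallic regime. For every $\beta\geq 1$ and $l\lesssim L\ll Nl/(\ln N)^{3/2}$, the two distributions can be coupled so that all $N$ eigenvalues agree to a vanishing fraction of their spacing. The new term in the potential is necessary: the accepted formula for $\beta=1,4$ stays at a nonzero distance from $P$ as $N\to\infty$.

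## I. Introduction

Phase-coherent transport through a wire with $N$ channels is determined by the transmission eigenvalues $T_n=1/\cosh^2x_n$. The conductance, for example, is $G=G_0\sum_nT_n$. The joint distribution $P$ of the $x_n$ evolves with $s=L/l$ according to the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation [1,2],

$$\frac{\partial P}{\partial s}=\frac1{2\gamma}\sum_i\frac{\partial}{\partial x_i}J\frac{\partial}{\partial x_i}\frac PJ,\qquad J=\prod_{i<j}|\sinh^2x_j-\sinh^2x_i|^\beta\prod_i\sinh2x_i. \tag{1.1}$$

Here $\gamma=\beta N+2-\beta$, and all $x_n$ vanish at $s=0$. The index $\beta$ equals 2 without time-reversal symmetry, and 1 or 4 with it.

Beenakker and Rejaei [3] solved Eq. (1.1) for $\beta=2$ by a determinant of Legendre integrals. For $1\ll s\ll N$ they reduced it to

$$Q_0\propto\prod_{i<j}\bigl|(\sinh^2x_j-\sinh^2x_i)(x_j^2-x_i^2)\bigr|^{\beta/2}\prod_i(x_i\sinh2x_i)^{1/2}e^{-\gamma x_i^2/2s}, \tag{1.2}$$

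which shows that the eigenvalue repulsion is not the logarithmic one of random-matrix theory. Caselle [4] wrote the solution for $\beta=1,4$ as an integral over zonal spherical functions. From their leading asymptotics he obtained Eq. (1.2) for these cases too, and it has been the standard description of a metallic wire since [5].

Later exact work has mostly used the determinantal structure at $\beta=2$. Frahm [6] found the correlation functions, and Wang and Yao [7] analyzed the ensemble $Q_0$. Wang and Wolfs [8] proved the local statistics and the universal conductance fluctuations of $P$. They also observed that, at fixed $s$, the bulk limit and the conductance variance agree with those of $Q_0$. For other $\beta$ there are rigorous results on particular averages, such as Ohm's law [9].

Is Eq. (1.2) correct as a joint distribution? We know of no estimate of its error, for any $\beta$. It involves of order $N^2$ pairs, so errors that are small for each pair need not be small in total. We will show that it is correct for $\beta=2$, that a factor is missing for $\beta\neq2$, and that this factor can be found explicitly.

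Define

$$\theta=\beta/2,\qquad t=s/\gamma,\qquad S=\beta Nt,\qquad x_e=\operatorname{arsinh}\sqrt S+\sqrt{S(1+S)}.$$

For $|x|<x_e$, let $q(x)$ be the imaginary part of the root of $\omega+S\coth\omega=x$ with $0<\operatorname{Im}\omega<\pi/2$. Our solution is

$$\boxed{\;Q\propto Q_0\prod_i\Lambda(x_i)^{1-\beta/2},\qquad\Lambda(x)=\frac{2q(x)}{\sqrt{x_e^2-x^2}}\;} \tag{1.3}$$

with $\Lambda$ continued analytically to $|x|\ge x_e$. Up to a constant, $\Lambda$ is the large-$N$ eigenvalue density divided by the semicircle with the same edge.

We order the eigenvalues, $0<x_1<\dots<x_N$, and write $D_{\rm TV}(P,Q)=\frac12\int|P-Q|$. Throughout, $\beta\ge1$, and $c,C$ are positive constants that depend only on $\beta$ and may change from line to line. Up to such constants, $t$ equals $s/N$ and $S$ equals $s$.

**Theorem 1.** *For all $N$ and $s$,*

$$D_{\rm TV}(P,Q)\le C\,s^{3/2}/N.$$

*For $\beta=2$, where $Q=Q_0$, one also has $D_{\rm TV}(P,Q)\le C\,s/N$.*

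**Theorem 2.** *Let $\ell=\ln2N$ and $s\le cN/\ell$. There is a coupling of $\mathbf x\sim P$ and $\mathbf y\sim Q$ such that*

$$\bigl\langle\max_i|x_i-y_i|\bigr\rangle\le C\ell^{3/2}(s/N)^2,\qquad\bigl\langle|G(\mathbf x)-G(\mathbf y)|\bigr\rangle\le CG_0\,(\ell^{3/2}s+1)/N.$$

**Theorem 3.** *Let $\beta\ne2$ and $s_1>0$. There is a $c_1=c_1(\beta,s_1)>0$ such that $D_{\rm TV}(P,Q_0)\ge c_1$ whenever $s\ge s_1$ and $s^{3/2}\le c_1N$.*

Theorem 1 controls the probability of every event, including events that resolve single eigenvalues. Theorem 2 extends to nearly the whole metallic regime. Its bounds should be compared with the bulk spacing, of order $s/N$ for $s\gtrsim1$, and with the conductance fluctuations, of order $G_0$.

In Sec. II we insert $Q$ into the DMPK equation and compute the residual exactly. Section III bounds the density fluctuations on which the residual depends. Theorems 1 and 2 are proved in Sec. IV. In Sec. V we compare $Q$ with $Q_0$ and prove Theorem 3.

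Several tools are borrowed. Testing an explicit Gibbs ansatz against the dynamics is in the spirit of Yau's relative entropy method [10]. Removing linear fluctuations by solving a linear equation is familiar from transport maps for $\beta$-ensembles [11]. The large-$N$ density is that of Ref. [12], similar conformal maps appear in Refs. [7,13], and complex characteristics are used for Dyson Brownian motion in Ref. [14].

## II. Solution in closed form

### A. Diffusion process

In the time $t$, $P$ is the law of the process

$$d\mathbf X=d\mathbf B+\tfrac12\nabla\ln J\,dt,\qquad\mathbf X(0)=0,$$

with generator $\mathcal L=\frac12\Delta+\frac12\nabla\ln J\cdot\nabla$. This is a radial Heckman-Opdam process. Schapira [15] proved that it has a unique strong solution from every point of the closed chamber, and that its semigroup is Feller and symmetric with respect to $J\,d\mathbf x$. For $\beta\ge1$ it avoids the walls at all positive times.

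Since $\sinh^2x_i-\sinh^2x_j=\sinh(x_i-x_j)\sinh(x_i+x_j)$, the Hessian of $-\ln J$ has off-diagonal entries

$$\beta\bigl[\sinh^{-2}(x_i+x_j)-\sinh^{-2}(x_i-x_j)\bigr]\le0$$

and nonnegative row sums. The difference of two solutions with the same noise obeys a linear equation whose matrix is minus an average of such Hessians. Therefore neither its Euclidean norm nor its maximum norm can increase.

For the same reason, shifting $\mathbf B$ by a path $\mathbf a$ with $\int|\dot{\mathbf a}|^2=1$ moves $\mathbf X(t)$ by at most $\sqrt t$. So $P$ inherits the Gaussian Poincaré and concentration inequalities [16]:

$$\operatorname{Var}_PF\le t\langle|\nabla F|^2\rangle_P,\qquad \operatorname{Prob}\bigl(|F-\langle F\rangle_P|>a\bigr)\le2e^{-a^2/2t}\quad\text{if }|\nabla F|\le1. \tag{2.1}$$

### B. Conformal map

Let $f(\omega)=\omega+S\coth\omega$. For $\omega=a+ib$ with $0<b<\pi/2$,

$$\operatorname{Im}f=b\,\frac{\cosh2a-(\cos2b+Sb^{-1}\sin2b)}{\cosh2a-\cos2b}.$$

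The expression in parentheses has negative derivative and falls from $1+2S$ to $-1$. Hence $\operatorname{Im}f$ has a simple zero along an arc joining the critical points $\pm\omega_e$, where $\omega_e=\operatorname{arsinh}\sqrt S$. It is positive above the arc and negative below. The arc and its mirror image enclose a domain $D$ that contains the pole at $0$.

The function $f$ maps the arc monotonically onto $I=[-x_e,x_e]$. It is also monotonic on the real intervals between $0$, $\pm\omega_e$ and $\pm\infty$, and along the boundary of the strip $\Sigma=\{|\operatorname{Im}\omega|\le\pi/2\}$, where $f=a+S\tanh a\pm i\pi/2$. By the argument principle, $f$ has two conformal inverses,

$$\zeta:(\mathbb C\cup\infty)\setminus I\to D,\qquad\xi:\Sigma\setminus I\to\Sigma\setminus\overline D.$$

On $I$ they satisfy $\xi(x\pm i0)=\zeta(x\mp i0)$ and $\operatorname{Im}\xi(x+i0)=q(x)<\pi/2$.

We have $\zeta\sim S/z$ at infinity, while $z-\xi=S\coth\xi$ is bounded, odd and $i\pi$-periodic. Both functions jump by $-2iq$ across $I$. With $\rho=q/\pi\theta t$ on $I$ and $\rho=0$ elsewhere, it follows that

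$$\zeta(z)=\theta t\int\frac{\rho(y)\,dy}{z-y},\qquad z-\xi(z)=\theta t\int\coth(z-y)\rho(y)\,dy,\qquad\int\rho=2N. \tag{2.2}$$

Differentiation gives

$$\xi'+\zeta'-1=\theta t\int v(z-y)\rho(y)\,dy,\qquad v(y)=\frac1{\sinh^2y}-\frac1{y^2}. \tag{2.3}$$

The function $v$ is analytic for $|\operatorname{Im}y|<\pi$.

### C. Confining potential

The continuation of $\Lambda$ to the strip is

$$\Lambda(z)=\frac{\xi(z)-\zeta(z)}{\sqrt{z^2-x_e^2}}.$$

Numerator and denominator both change sign across $I$, and the numerator vanishes only at $\pm x_e$. From $f''(\omega_e)=2\coth\omega_e$ we find

$$\Lambda(x_e)^2=2\tanh\omega_e/x_e. \tag{2.4}$$

So $\Lambda$ is even, analytic and free of zeros on $\Sigma$, and positive on the real axis. Also $\Lambda=1-S/z+O(z^{-2})$ as $\operatorname{Re}z\to+\infty$. We put $h=\ln\Lambda$. By Cauchy's formula on a contour around $I$, it depends smoothly on $S$.

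We need two properties of $h$. The first is a bound uniform in $S$:

$$|h'(z)|\le2\qquad(z\in\Sigma). \tag{2.5}$$

On the line $\operatorname{Im}z=\pi/2$ we have $\operatorname{Im}\xi=\pi/2$ and $\operatorname{Im}\zeta<0$, so $|\xi-\zeta|\ge\pi/2$. On this line $0<\xi'\le1$, and $|\zeta'|\le1$ by Eq. (2.2) and $q<\pi/2$. Thus

$$|h'|=\Bigl|\frac{\xi'-\zeta'}{\xi-\zeta}-\frac z{z^2-x_e^2}\Bigr|\le\frac4\pi+\frac2\pi<2,$$

and the maximum principle gives (2.5). Cauchy's estimates then bound the higher derivatives on the real axis.

The second property is the identity that singles out $h$:

$$S\,\partial_Sh+zh'=\theta t\int\Bigl[v(z-y)+\frac{h'(z)-h'(y)}{z-y}\Bigr]\rho(y)\,dy. \tag{2.6}$$

To prove it, let $A(z)$ be the left side minus the right side. It is analytic in $\Sigma$, including on $I$. Away from $I$, introduce $\mathcal D=S\partial_S+(z-\zeta)\partial_z$. Differentiating $f(\zeta)=f(\xi)=z$ gives $\mathcal D\zeta=0$ and $\mathcal D\xi=(\xi-\zeta)\xi'$, so that $\mathcal D\ln(\xi-\zeta)=\xi'$. With Eqs. (2.2) and (2.3), the function $\xi$ drops out of $A$:

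$$A=1-\zeta'-\frac{z(z-\zeta)-x_eS\,\partial_Sx_e}{z^2-x_e^2}+\theta t\int\frac{h'(y)\rho(y)}{z-y}\,dy.$$

This expression is analytic on $\mathbb C\setminus I$ and vanishes at infinity. Hence $A$ is entire, and $A=0$ by Liouville's theorem.

By Eq. (2.5) there is a $t_0=t_0(\beta)\le1$ such that, for $t\le t_0$, the Hessian of $H=-\ln Q$ has nonpositive off-diagonal entries and row sums at least $1/2t$. It is then at least $1/2t$ as a matrix, and the Brascamp-Lieb inequality [17] gives

$$\operatorname{Var}_QF\le2t\langle|\nabla F|^2\rangle_Q. \tag{2.7}$$

We will decrease $t_0$ as needed.

### D. Residual

Define the residual $R$ by $\partial_tQ=\mathcal L^*Q+RQ$. To compute it, write

$$Q\propto\delta\,\delta_0\,e^{-|\mathbf x|^2/2t-W},\qquad W=(\theta-1)\sum_ih(x_i),$$

with $\delta=J^{1/2}$ and $\delta_0=\prod_{i<j}|x_j^2-x_i^2|^\theta\prod_ix_i^{1/2}$. The Sutherland-type transformation of Refs. [3,4] states that $\mathcal L^*(\delta\Psi)=\frac12(\delta\Delta\Psi-\Psi\Delta\delta)$, with

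$$\frac{\Delta\delta}{2\delta}=\theta(\theta-1)\sum_{i<j,\pm}\frac1{\sinh^2(x_i\pm x_j)}-\frac12\sum_i\frac1{\sinh^22x_i}+\text{const}.$$

By scaling, the same formula holds for $\delta_0$ with $\sinh y$ replaced by $y$. Since $\mathbf x\cdot\nabla\ln\delta_0$ is constant, we obtain, up to a function of $t$,

$$R=\theta(\theta-1)\sum_{i<j,\pm}v(x_i\pm x_j)-\frac12\sum_iv(2x_i)-\partial_tW+\Bigl(\nabla\ln\delta_0-\frac{\mathbf x}t\Bigr)\cdot\nabla W+\frac12\Delta W-\frac12|\nabla W|^2.$$

The pair terms add up to $\sum_{i<j,\pm}\kappa(x_i,\pm x_j)$, where

$$\kappa(x,y)=\theta(\theta-1)\Bigl[v(x-y)+\frac{h'(x)-h'(y)}{x-y}\Bigr].$$

Let $\mu$ be the counting measure of the $2N$ points $\pm x_i$, and let $\nu=\mu-\rho\,dx$. For any kernel with $\kappa(x,y)=\kappa(y,x)=\kappa(-x,-y)$,

$$\sum_{i<j,\pm}\kappa(x_i,\pm x_j)=\frac14\iint\kappa\,d\mu\,d\mu-\frac12\sum_{i,\pm}\kappa(x_i,\pm x_i). \tag{2.8}$$

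Up to a function of $t$, the first term on the right equals $\frac14\iint\kappa\,d\nu\,d\nu+\sum_i\int\kappa(x_i,y)\rho(y)\,dy$. By Eq. (2.6), the last sum cancels $-\partial_tW-\mathbf x\cdot\nabla W/t$ exactly. What remains is

$$R=\frac14\iint\kappa\,d\nu\,d\nu+\sum_ir(x_i)+\text{function of }t, \tag{2.9}$$

$$r(x)=-\tfrac12(\theta-1)^2\bigl(h''+h'/x+h'^2\bigr)-\tfrac12(\theta^2-\theta+1)\,v(2x).$$

Equation (2.5) gives $|r'|\le C$. No term linear in $\nu$ with a coefficient of order $1/t$ survives. This is the purpose of the factor $\Lambda$.

### E. From the residual to the error

The function $\chi_t=Q/J$ extends smoothly to $\mathbb R^N$. It is invariant under permutations and sign changes, has Gaussian decay, and satisfies $\partial_t\chi=\mathcal L\chi+R\chi$. Itô's formula therefore gives

$$\chi_t=e^{(t-\epsilon)\mathcal L}\chi_\epsilon+\int_\epsilon^te^{(t-u)\mathcal L}(R_u\chi_u)\,du.$$

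Multiply by $FJ$, with $F$ bounded and Lipschitz, integrate, and use the symmetry of the semigroup. As $\epsilon\to0$, $Q_\epsilon$ concentrates at the origin on the scale $\sqrt\epsilon$. Normalization implies $\langle R\rangle_Q=0$. We arrive at the exact relation

$$\langle F\rangle_Q-\langle F\rangle_P=\int_0^t\operatorname{Cov}_{Q_u}\bigl(e^{(t-u)\mathcal L}F,\,R_u\bigr)\,du. \tag{2.10}$$

Taking $|F|\le1$ yields

$$D_{\rm TV}(P,Q)\le\tfrac12\mathcal E(t),\qquad\mathcal E(t)=\int_0^t\bigl(\operatorname{Var}_{Q_u}R_u\bigr)^{1/2}du. \tag{2.11}$$

## III. Density fluctuations

### A. Smoothed density

We smooth with $p(x)=1/\cosh2x$ and define

$$m=p*\mu,\qquad n=p*\nu=m-p*\rho,\qquad m_*=\sup_xm(x).$$

Then $\int m=\pi N$ and $p*\rho\le\pi/4\theta t$. An interval of unit length contains at most $Cm_*$ points of $\mu$.

Since $|p'|\le2p$, the gradient with respect to the eigenvalues obeys $|\nabla m(x)|^2\le8m(x)$. Hence, for $t\le t_0$, under both $P$ and $Q$,

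$$\operatorname{Var}m(x)\le16\,t\,\langle m(x)\rangle. \tag{3.1}$$

Also $|m'|\le2m$, so $m\ge e^{-2}m_*$ on a unit interval. Therefore

$$m_*\le C\bigl(t^{-1}+\|n\|_2\bigr). \tag{3.2}$$

If $F$ is bounded and analytic for $|\operatorname{Im}y|\le\pi/4$, the Poisson formula for that strip gives

$$\int F\,d\nu=\frac1\pi\sum_\pm\int F(y\pm i\pi/4)\,n(y)\,dy. \tag{3.3}$$

Apply this to $\Phi(z)=\int\kappa(z,y)\,d\nu(y)$, for $|\operatorname{Im}z|\le\pi/8$. The resulting operator on $n$ is built from three kinds of operators:

- convolution with $v$ along a horizontal line, where $v$ is integrable;
- multiplication by $h'$, which is bounded;
- convolution with $1/(x+ib)$, $\pi/8\le|b|\le3\pi/8$, whose norm on $L^2$ is at most $2\pi$.

Consequently

$$\iint_{|\operatorname{Im}z|<\pi/8}|\Phi|^2\le C\|n\|_2^2,\qquad|\Phi(z)|\le C\int\frac{|n(y)|\,dy}{1+|\operatorname{Re}z-y|}.$$

By Eq. (2.9), $\partial R/\partial x_i=\Phi'(x_i)+r'(x_i)$. We bound $|\Phi'(x_i)|^2$ by a constant times the integral of $|\Phi|^2$ over the disc of radius $\pi/8$ around $x_i$. Each point lies in at most $Cm_*$ of these discs. This gives the first of the bounds

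$$|\nabla R|^2\le C\bigl(m_*\|n\|_2^2+N\bigr),\qquad\max_i\Bigl|\frac{\partial R}{\partial x_i}\Bigr|\le C\bigl(\ell\|n\|_\infty+1\bigr). \tag{3.4}$$

For the second, split the $y$ integral at $|\operatorname{Re}z-y|=N$ and use $\|n\|_1\le2\pi N$.

### B. Mean density

Let $M(x,t)=\langle m(x)\rangle_P$.

**Lemma.** *For $t\le t_0$ one has $tM(x,t)\le C$. If also $t\ln(2+S)\le t_0$, then $|\langle n(x)\rangle_P|\le CtM(x,t)$, and consequently*

$$\|\langle n\rangle_P\|_\infty\le C,\qquad\|\langle n\rangle_P\|_2^2\le CS. \tag{3.5}$$

*Proof.* Let $k(y)=\coth(z-y)$, $k_+(y)=k(y)+k(-y)$ and $\Gamma(z)=\int k\,d\mu$. We have

$$k'=k^2-1,\qquad[k(x)-k(y)]\coth(x-y)=k(x)k(y)-1.$$

It follows that $\iint[k_+'(x)-k_+'(y)]\coth(x-y)\,d\mu\,d\mu=-4\Gamma\Gamma'$. Equation (2.8) then gives

$$\mathcal L\Gamma=-\theta\Gamma\Gamma'+(1-\theta)\sum_j\bigl[\tfrac12k_+''(x_j)+k_+'(x_j)\coth2x_j\bigr].$$

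For $\pi/4\le\operatorname{Im}z\le\pi/2$, the first two derivatives of $k$ are bounded by $Cp(\operatorname{Re}z-y)$. Since $k_+'$ is odd, the sum over $j$ is bounded by $Cm(\operatorname{Re}z)$. By Eq. (2.1), the variances of $\Gamma$ and $\Gamma'$ at time $u$ are at most $CuM(\operatorname{Re}z,u)$. So $g=\langle\Gamma\rangle_P$ satisfies

$$\partial_ug+\theta gg'=e,\qquad|e(z,u)|\le CM(\operatorname{Re}z,u),\qquad g(z,0)=2N\coth z.$$

Follow the characteristic $\dot z_u=\theta g(z_u,u)$ backwards from $z_t=z=x+i\pi/4$. Write $\eta_u=\operatorname{Im}z_u$ and $M_u=M(\operatorname{Re}z_u,u)$. From $\operatorname{Im}\coth(a+i\eta)=-\sin2\eta/(\cosh2a-\cos2\eta)$ we get

$$\tfrac12M_u\le-\frac{\operatorname{Im}g}{\sin2\eta_u}\le M_u.$$

So the characteristic stays in $\pi/4\le\eta_u<\pi/2$, and

$$\ln\tan\eta_0\ge\theta K,\qquad K=\int_0^tM_u\,du. \tag{3.6}$$

Along it $dg/du=e$. Two integrations give

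$$z-\theta t\,g(z,t)=z_0-\theta\int_0^tu\,e\,du,\qquad f(z_0)=z-\varepsilon,\qquad\varepsilon=\theta\int_0^t(t-u)\,e\,du.$$

Since $\operatorname{Im}g(z,t)=-M(x,t)$, the imaginary part of the first equation is

$$\theta tM(x,t)=\eta_0-\frac\pi4-\theta\operatorname{Im}\int_0^tu\,e\,du. \tag{3.7}$$

The right side is at most $\pi/4+C\int_0^tu\sup_xM(x,u)\,du$. Gronwall's inequality proves $tM\le C$.

Now $M_u\le\min(2N,C/u)$. Hence $K\le C\ln(2+S)$, and

$$\int_0^tu|e|\,du\le Ct\min(1,K),\qquad|\varepsilon|\le CtK\le\pi/8,$$

where the last step uses the second hypothesis. Because $\operatorname{Im}f(z_0)>0$, the point $z_0$ lies above the arc, so $z_0=\xi(z-\varepsilon)$.

The function $\xi$ maps the strip $0<\operatorname{Im}z<\pi/2$ into itself. By the Schwarz-Pick lemma it contracts the metric $|dz|/\sin(2\operatorname{Im}z)$. The segment from $z$ to $z-\varepsilon$ has length at most $\sqrt2|\varepsilon|$ in this metric. Along its image, $\sin(2\operatorname{Im}\xi)$ therefore changes by a bounded factor. With Eq. (3.6),

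$$|z_0-\xi(z)|\le C|\varepsilon|\sin2\eta_0\le CtKe^{-\theta K}\le Ct\min(1,K).$$

Equation (2.2) says that $\theta t\,(p*\rho)(x)=\operatorname{Im}\xi(z)-\pi/4$. Subtracting this from Eq. (3.7) gives

$$|\langle n(x)\rangle_P|\le C\min(1,K).$$

On the other hand, Eqs. (3.6) and (3.7) give $tM(x,t)\ge c\min(1,K)$ when $t_0$ is small. Thus $|\langle n\rangle_P|\le CtM$. Equation (3.5) follows from $tM\le C$ and $t\int M\,dx=\pi Nt$. ∎

## IV. Error bounds

### A. Total variation

We prove Theorem 1. Since $D_{\rm TV}\le1$, it suffices to treat $t\sqrt S\le\epsilon_0$, with $\epsilon_0(\beta)$ small. Because $S\ge\beta t$, both hypotheses of the Lemma then hold at all times up to $t$.

Suppose first that $D_{\rm TV}(P,Q)\le\frac12$ at time $t$. Then $\min(P,Q)$ has mass at least $\frac12$. Integrating $|F-\langle F\rangle_P|+|F-\langle F\rangle_Q|$ against it gives

$$|\langle F\rangle_P-\langle F\rangle_Q|\le2\bigl(\sqrt{\operatorname{Var}_PF}+\sqrt{\operatorname{Var}_QF}\bigr). \tag{4.1}$$

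Take $F=m(x)$, square, and integrate over $x$ using Eq. (3.1). The result is $\|\langle n\rangle_Q-\langle n\rangle_P\|_2^2\le CtN$. Together with Eqs. (3.1) and (3.5), this gives

$$\langle\|n\|_2^2\rangle_Q\le CS. \tag{4.2}$$

As a function of $\mathbf x$, $\|n\|_2$ has Lipschitz constant at most $C\sqrt N$. Equation (2.7) applied to $\|n\|_2^2$ therefore yields $\langle\|n\|_2^4\rangle_Q\le CS^2$. Combining Eqs. (2.7), (3.2) and (3.4), we find

$$\operatorname{Var}_QR\le C\bigl(\langle\|n\|_2^2\rangle_Q+t\langle\|n\|_2^3\rangle_Q+S\bigr)\le CS. \tag{4.3}$$

It remains to remove the supposition. The crude bound $|\partial R/\partial x_i|\le CN$ shows that $\mathcal E$ is finite and continuous, with $\mathcal E(0)=0$. As long as $\mathcal E\le1$, Eq. (2.11) ensures $D_{\rm TV}\le\frac12$, and Eq. (4.3) then gives $\mathcal E(t)\le Ct\sqrt S$. If $C\epsilon_0<1$, the value 1 is never reached in the range considered. Hence $D_{\rm TV}\le Ct\sqrt S$, which is the first claim.

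For $\beta=2$ the kernel $\kappa$ vanishes and $r(x)=-\frac12v(2x)$. Let $t\le t_0$ and suppose $D_{\rm TV}\le\frac12$. The first part of the Lemma, with Eqs. (3.1) and (4.1), gives $\langle m(x)\rangle_Q\le C/t$. Since $r'(x)^2\le C/(1+x^2)$,

$$\operatorname{Var}_QR\le2t\Bigl\langle\sum_ir'(x_i)^2\Bigr\rangle_Q\le Ct\int\frac{\langle m(x)\rangle_Q}{1+x^2}\,dx\le C.$$

The same continuity argument gives $D_{\rm TV}\le Ct$. This completes the proof of Theorem 1.

### B. Individual eigenvalues

We turn to Theorem 2, for which $t\ell$ is at most a small constant, so that the Lemma applies. Let $d(\mathbf x,\mathbf y)=\max_i|x_i-y_i|$, and let $D_\infty(t)$ be the minimum of $\langle d\rangle$ over couplings of $P$ and $Q$. By Kantorovich duality, $D_\infty$ is the supremum of $\langle F\rangle_Q-\langle F\rangle_P$ over bounded $F$ that are 1-Lipschitz for $d$. By Sec. II A, the semigroup $e^{u\mathcal L}$ preserves this class.

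Let $\mathcal T_\tau$ be the semigroup of the diffusion $d\mathbf Y=d\mathbf B-\frac12\nabla H\,d\tau$. It is reversible for $Q$ and also avoids the walls for $\beta\ge1$. By the spectral theorem,

$$\operatorname{Cov}_Q(F,R)=\frac12\int_0^\infty\langle\nabla\mathcal T_\tau F\cdot\nabla R\rangle_Q\,d\tau,$$

which is the Helffer-Sjöstrand representation [18]. By the properties of the Hessian of $H$, two copies of $\mathbf Y$ with the same noise approach each other in $d$ at least as fast as $e^{-\tau/4t}$. Hence $\sum_i|\partial_i\mathcal T_\tau F|\le e^{-\tau/4t}$. Equations (2.10) and (3.4) now give

$$D_\infty(t)\le C\int_0^tu\,\bigl(\ell\,\langle\|n\|_\infty\rangle_{Q_u}+1\bigr)\,du. \tag{4.4}$$

We claim that under $P$ the event $\mathcal A=\{\|n\|_\infty\le C\sqrt\ell\}$ has probability at least $1-C/N^2$.

For fixed $x$, the function $\sqrt{m(x)}$ is $\sqrt2$-Lipschitz in $\mathbf x$. By Eq. (2.1), it lies within $C\sqrt{t\ell}$ of its mean, except with probability $(2N)^{-6}$. The square of that mean is within $2t$ of $M$. With the Lemma, this gives $|n(x)|\le C\sqrt\ell$. Since $|n'|\le8N$, a grid of $CN^4$ points extends the bound to all $|x|\le CN^3$.

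For larger $|x|$ we use $y\coth y\le1+|y|$, which gives

$$\frac d{dt}\langle|\mathbf x|^2\rangle_P=N+\langle\mathbf x\cdot\nabla\ln J\rangle_P\le CN^2\bigl(1+\langle|\mathbf x|^2\rangle_P^{1/2}\bigr).$$

So $\langle|\mathbf x|^2\rangle_P\le CN^4$, and $x_N\le N^3$ except with probability $C/N^2$. As also $x_e\le CN$, we then have $|n(x)|\le1$ for $|x|\ge CN^3$. This proves the claim.

Now take an optimal coupling of $\mathbf x\sim P$ and $\mathbf y\sim Q$. From $|p'|\le2p$,

$$|m(x;\mathbf y)-m(x;\mathbf x)|\le2\int_{-d}^dm(x+a;\mathbf x)\,da\le4d\,m_*(\mathbf x). \tag{4.5}$$

On $\mathcal A$ we have $m_*(\mathbf x)\le C/t$. Outside $\mathcal A$ we use $\|n\|_\infty\le2N$. It follows that

$$\langle\|n\|_\infty\rangle_Q\le C\sqrt\ell+CD_\infty(t)/t.$$

Substitution into Eq. (4.4) gives $D_\infty(t)\le Ct^2\ell^{3/2}+C\ell\int_0^tD_\infty(u)\,du$. Gronwall's inequality yields $D_\infty\le Ct^2\ell^{3/2}$, which is the first bound of Theorem 2.

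### C. Conductance

The derivative of $1/\cosh^2x$ is bounded in absolute value by $4p(x)$. As in Eq. (4.5), $|G(\mathbf x)-G(\mathbf y)|\le CG_0\,d\,m_*(\mathbf x)$. We use this bound on $\mathcal A$ and the bound $NG_0$ outside it. The mean difference is then at most $CG_0(D_\infty/t+1/N)$, which completes the proof of Theorem 2.

## V. Comparison with the uncorrected distribution

We prove Theorem 3 by showing that $W$ has fluctuations of at least order unity under $Q$. All averages in this section are over $Q$, and constants may also depend on $s_1$. We take $t\sqrt S$ small, so that Eq. (4.2) holds. With Eq. (3.2) it gives $\langle m_*^2\rangle\le C/t^2$. Define

$$\sigma(x)=\frac1{\cosh(x-x_e)}+\frac1{\cosh(x+x_e)},\qquad\phi=\sigma h',\qquad Z=\sum_i\sigma(x_i)h'(x_i)^2.$$

We first show that

$$\int\sigma h'^2q\,dx\ge c. \tag{5.1}$$

For $S$ in a compact subset of $(0,\infty)$ this follows by continuity, because $h$ is analytic and not constant. So let $S\ge1$ and $x_e\ge a=(\pi e)^2$, with $e$ the base of the natural logarithm.

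Equation (2.4) gives $\Lambda(x_e)\ge x_e^{-1/2}$, while $q<\pi/2$ gives $\Lambda(x_e-a)\le\pi(ax_e)^{-1/2}$. Hence $h(x_e)-h(x_e-a)\ge1$. By Eq. (2.5), $h$ increases by at least $\frac12$ across the interval $[x_e-a,\,x_e-\frac14]$. The integral of $h'^2$ over this interval is therefore at least $1/4a$. On it $\sigma\ge c$, and Eq. (2.5) also gives $q(x_e-y)\ge\frac12\sqrt y\,e^{-2y}\ge c$. This proves Eq. (5.1).

Equations (3.3), (4.2) and (5.1) now give

$$\langle Z\rangle\ge c/t-C\sqrt S\ge c/2t,\qquad\langle Z^2\rangle\le C\langle m_*^2\rangle\le C/t^2. \tag{5.2}$$

Since $\phi$ is odd, the substitution $x_i\to x_i+\epsilon\phi(x_i)$ preserves the chamber for small $\epsilon$. Make this substitution in $\int FQ$ and in $\int Q$, and differentiate once and twice, respectively, at $\epsilon=0$. With $Y=\sum_i[\phi'(x_i)-\phi(x_i)\partial_iH]$, one finds

$$\Bigl\langle\sum_i\phi(x_i)\partial_iF\Bigr\rangle=-\langle FY\rangle,\qquad\langle Y^2\rangle=\Bigl\langle\sum_{i,j}\phi(x_i)\phi(x_j)\partial_i\partial_jH+\sum_i\phi'(x_i)^2\Bigr\rangle.$$

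Because $|\phi|+|\phi'|\le C\sigma$, the one-body terms in the last average are at most $Cm_*/t$. The pair terms are at most

$$C\iint\frac{[\phi(x)-\phi(y)]^2}{(x-y)^2}\,d\mu\,d\mu\le C\iint\frac{\sigma(x)+\sigma(y)}{1+(x-y)^2}\,d\mu\,d\mu\le Cm_*^2.$$

Thus $\langle Y^2\rangle\le C/t^2$.

Write $Q_0/Q=e^{W-W_0}$, where $W_0$ is a constant, and choose $F=\tanh(W-W_0)$. The first identity becomes $(\theta-1)\langle(1-F^2)Z\rangle=-\langle FY\rangle$. Therefore

$$\langle Z\rangle\le\langle F^2\rangle^{1/2}\Bigl(\langle Z^2\rangle^{1/2}+\frac{\langle Y^2\rangle^{1/2}}{|\theta-1|}\Bigr).$$

By Eq. (5.2), $\langle F^2\rangle\ge c$. Since $|e^y-1|\ge\frac12\tanh^2y$, we conclude that $D_{\rm TV}(Q,Q_0)\ge\frac14\langle F^2\rangle\ge c$. Theorem 3 follows from Theorem 1 and the triangle inequality.

These results confirm the pair interaction of Refs. [3,4] in all three symmetry classes. For $s\ll N^{2/3}$, many-body interactions change no probability by more than $o(1)$. The confining potential of Ref. [4], however, is correct only to leading order when $\beta\ne2$.

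For $s\gg1$, $q$ is close to $\pi/2$ away from the edge, so the missing factor is approximately $(1-x^2/x_e^2)^{(\beta-2)/4}$. It is nearly constant for the open channels and acts mainly on the most weakly transmitting ones. This explains why its absence has gone unnoticed in calculations of the conductance.

Several questions remain open. For $\beta\ne2$, the quadratic form in Eq. (2.9) resembles a sum of about $s$ weakly dependent terms of order unity. This suggests that the rate $s^{3/2}/N$ is sharp and that $Q$ ceases to be accurate in total variation at $L\sim N^{2/3}l$, but we have not proved it. We also do not know whether the logarithms in Theorem 2 can be removed. Finally, our bounds say nothing about $L\gtrsim Nl$, where the solutions of Refs. [3,4] are still needed.
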